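\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\Int}{Int}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\MM}{\mathsf{M}}
\newcommand{\NN}{\mathsf{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ucal}{\mathcal{U}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{corollary}[theo]{Corollary}
\newtheorem{proposition}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theo]{Definition}
\newtheorem{remark}[theo]{Remark}
\newtheorem{example}[theo]{Example}

\title[Variation of GIT beyond the projective phases]{Variation of GIT Beyond the Projective Phases: Non-Resonant Case}
\author{Claude}
\date{Autonomous unpublished manuscript}

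\begin{document}

\begin{abstract}
Let $(\C^*)^k$ act linearly on $\C^N$, preserving the volume form. Besides its GIT quotients, the action has toric Calabi--Yau quotients which are proper but not projective over the affine quotient. They correspond to non-regular triangulations, and some of them cannot be reached from a GIT quotient by flops. We prove that for almost all weights, in every rank and dimension, all of these quotients are derived equivalent. Among weights in general position, the possible exceptions lie in a locally finite union of linear subspaces of codimension $k$. It follows that the mirror Lagrangian skeletons have equivalent wrapped sheaf categories. The proof makes a triangulation regular by operations that are stable under perturbation, and can therefore be carried out at lattice points.
\end{abstract}

\maketitle

\section{Introduction}

The generic GIT quotients of a Calabi--Yau torus action on $\C^N$ are indexed by the chambers of the GKZ fan, and crossing a wall gives a derived equivalence. For quasi-symmetric actions, Huang and Zhou \cite{HZ} realize such equivalences on the mirror side, by one family of Lagrangian skeletons that reaches every chamber.

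There are further quotients which belong to no chamber. Each is a crepant resolution of the same affine singularity by a smooth stack, and each has a mirror skeleton. The principle of Bondal and Orlov \cite{BO}, that crepant resolutions share a derived category, suggests that these quotients give nothing new. Wall-crossing does not settle the question. We show that the answer is as expected when the weights are in general position and satisfy no short integer relation.

\subsection{Phases}
Let $\beta=(\beta_1,\dots,\beta_N)$ be an integer $k\times N$ matrix of rank $k\ge1$ with $\sum_i\beta_i=0$. Assume $n=N-k\ge 2$. Let $\T\subset(\C^*)^N$ be the image of the torus $(\C^*)^k$ acting with these weights. Put
\[
\MM=\ker(\beta:\Z^N\to\Z^k),\qquad \NN=\MM^\vee ,
\]
and let $\alpha_i\in\NN$ be the $i$-th coordinate function. The $\alpha_i$ generate $\NN$. Since $\one=(1,\dots,1)\in\MM$, they lie in the affine space
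\[
E=\{x\in\NN_\R\mid\langle\one,x\rangle=1\}
\]
of dimension $d=n-1$. Let $P=\conv(\alpha_1,\dots,\alpha_N)$.

For a lattice triangulation $T$ of $P$, let $X_T$ be the smooth toric stack of the fan over $T$, with its primitive ray generators. It is proper and crepant over $\C^N/\!/\T$.

\begin{definition}
A \emph{phase} of $\beta$ is a triangulation $T$ of $P$ whose vertices are among the $\alpha_i$.
\end{definition}

For a phase $T$, the stack $X_T$ is the quotient by $\T$ of an open subset of $\C^N$. It is a GIT quotient exactly when $T$ is regular.

\subsection{Resonance and derived equivalence}
Let $\ucal$ be the set of real $k\times N$ matrices whose columns sum to zero and whose $k\times k$ minors are all nonzero. It is open and of full measure among matrices whose columns sum to zero.

\begin{definition}
The \emph{width} of $\beta$ is
\[
w(\beta)=\min\Big\{\max_i m_i-\min_i m_i\ \Big|\ m\in\Z^N\setminus\Z\one,\ \sum_i m_i\beta_i=0\Big\}.
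\]
\end{definition}

This is the lattice width of $P$. We think of a short relation $m$ as a resonance among the weights.

\begin{theo}\label{t:main}
For every compact set $K\subset\ucal$ there is a constant $C(K)$ with the following property. If $\beta\in GL_k(\R)\cdot K$ is an integer matrix and $w(\beta)>C(K)$, then
\[
D^b\mathrm{Coh}(X_T)\simeq D^b\mathrm{Coh}(X_{T'})
\]
for any two phases $T,T'$ of $\beta$, regular or not.
\end{theo}

Thus the possible exceptions in the cone over $K$ lie in finitely many rational subspaces $\{\beta m=0\}$, each of codimension $k$. The theorem concerns the stacks $X_T$ themselves: we do not change the lattice or pass to equivariant categories.

\begin{corollary}\label{c:density}
Fix $k$ and $N$. Choose $\beta_1,\dots,\beta_{N-1}$ uniformly and independently in $\Z^k\cap[-L,L]^k$, and put $\beta_N=-\sum_{i<N}\beta_i$. The probability that $\beta\in\ucal$ and all phases of $\beta$ are derived equivalent tends to $1$ as $L\to\infty$.
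\end{corollary}

On the mirror side, $T$ has the FLTZ skeleton
\[
\Lambda_T=\bigcup_{\tau}\ \{x\in\MM_\R/\MM\mid \langle x,a\rangle\in\Z\text{ for all vertices $a$ of }\tau\}\times(-\cone\tau),
\]
where $\tau$ runs over all simplices of $T$, including the empty one. By the coherent-constructible correspondence for toric orbifolds \cite{Ku}, the category $Sh^w(\MM_\R/\MM,\Lambda_T)$ of wrapped constructible sheaves is equivalent to $D^b\mathrm{Coh}(X_T)$. This gives the following.

\begin{corollary}
For $\beta$ as in Theorem \ref{t:main}, the triangulated category $Sh^w(\MM_\R/\MM,\Lambda_T)$ is independent of the phase $T$, up to equivalence.
\end{corollary}

\begin{example}[$N=17$, $k=10$]
Santos \cite{Sa} gives $17$ points in general position in $\R^6$ whose triangulations are not connected by flips. This property depends only on the oriented matroid, so it holds on a nonempty open cone in $\ucal$. Every integer $\beta$ in that cone has a phase which no chain of flips among the phases joins to a GIT quotient. By Corollary \ref{c:density}, for almost all such $\beta$ this phase is nevertheless derived equivalent to the GIT quotients.
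\end{example}

\begin{remark}
We do not prove the equivalence for all weights. The argument needs lattice points in small balls inside $P$, and says nothing when $w(\beta)$ is small. In particular it does not apply to quasi-symmetric actions with $k\ge2$, which have width $1$.
\end{remark}

\subsection{Making a triangulation regular}
We join $X_T$ to a projective model by crepant blow-ups, flops and crepant blow-downs. Each blow-up needs a lattice point of $P$. The usual theorems on triangulations use stellar subdivisions at points of prescribed edges and faces, and such a face need not contain any lattice point besides its vertices.

In Section \ref{s:moves} we define \emph{moves}. A move inserts one vertex and is specified by strict inequalities. Our combinatorial result is the following.

\begin{theo}[Theorem \ref{t:regular}]
Let $T$ be a triangulation of a simplicial real polytope which does not subdivide the boundary. Then finitely many moves turn $T$ into a regular triangulation.
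\end{theo}

All the vertices involved can then be perturbed independently. If the width is large, the new ones can be placed at generic lattice points, and each move breaks up into flips.

\subsection{Related works}
\subsubsection{Derived equivalences}
The equivalence for one toric flop or crepant divisorial contraction is due to Kawamata \cite{Ka}, and needs no global projectivity. For GIT quotients see also \cite{BFK,HL,CIJS}. These results cover the phases connected to a regular one by flips. They include all phases when $n\le3$, since planar triangulations are connected by flips \cite{DRS}. Theorem \ref{t:main} makes no connectivity assumption. It uses these results as its only categorical input.

\subsubsection{Triangulations}
Morelli \cite{Mo} and W{\l}odarczyk \cite{Wl} connect rational triangulations by stellar subdivisions and their inverses. Adiprasito and Pak \cite{AP} find a common stellar subdivision, and Adiprasito and Izmestiev \cite{AI} make a triangulation regular by derived subdivisions. Kalelkar and Phanse \cite{KP} connect geometric triangulations by bistellar moves, after derived subdivisions in dimension above three. These subdivisions place vertices on lower-dimensional faces, which is the constraint we must remove.

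We borrow two classical ideas. Cutting by hyperplanes to reach a projective fan goes back to De Concini and Procesi \cite{DP}. The order of the flips in Lemma \ref{l:flips} is that of a line shelling, as in incremental flipping \cite{ES}.

\subsection{Outline}
Section \ref{s:notation} fixes conventions and states the results we quote. In Section \ref{s:moves} we define moves and decompose them into flips. Section \ref{s:regular} contains the main construction. In Section \ref{s:proof} we pass to lattice points and prove Theorem \ref{t:main} and Corollary \ref{c:density}.

\section{Notation and Conventions}\label{s:notation}

Polytopes and fans are real unless a lattice is mentioned. We identify a simplex with its set of vertices, and write $v*F$ for $\conv(\{v\}\cup F)$. A triangulation $T$ of a $d$-polytope $P$ is \emph{admissible} if every facet of $P$ is a simplex of $T$. If $\beta\in\ucal$, any $d+1$ of the $\alpha_i$ are affinely independent, so every phase is admissible.

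A \emph{wall} is a common facet of two maximal cells $\tau,\tau'$. Let $f$ be continuous and affine on cells, and let $f_\tau$ be the affine function extending $f|_\tau$. We say $f$ \emph{bends positively} across the wall if $f_{\tau'}-f_\tau>0$ on $\tau'\setminus\tau$. A subdivision is \emph{regular} if some $f$ bends positively across every wall. We use the same words for fans and piecewise linear functions.

We use two standard facts \cite{DRS}. First, labelled configurations with the same oriented matroid have the same triangulations. Second, a collection of $d$-simplices in $P$ is a triangulation if and only if it covers a generic point once, and each facet not in $\partial P$ belongs to exactly two of the simplices, lying on opposite sides of it. The second fact has the following consequence.

\begin{itemize}
\item[(D)] An admissible triangulation remains one under any continuous motion of its vertices during which no simplex degenerates and the boundary simplices remain the facets of the convex hull.
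\end{itemize}

Let $Z$ consist of $d+2$ points, any $d+1$ of them affinely independent. Its affine relation $\sum c_z z=0$ has all $c_z\neq0$. Then
\[
\{Z\setminus z\mid c_z>0\}\qquad\text{and}\qquad\{Z\setminus z\mid c_z<0\}
\]
are triangulations of $\conv Z$ with the same boundary. A \emph{flip} replaces one by the other inside a triangulation. We allow flips which insert or delete a vertex.

\begin{theo}[{\cite[Theorem 4.2]{Ka}}; see also \cite{BFK,HL}]\label{t:known}
Let $T,T'$ be lattice triangulations of $P=\conv(\alpha_i)$. Then $X_T$ and $X_{T'}$ are derived equivalent if
\begin{enumerate}
\item $T$ and $T'$ differ by a flip, or
\item $T$ and $T'$ are both regular.
\end{enumerate}
\end{theo}

Indeed, in (1) the coarse spaces have trivial canonical divisors and are related by a toric flop or divisorial contraction, so Kawamata's theorem applies with zero boundary divisors. In (2) both stacks are GIT quotients of the Calabi--Yau torus action attached to the configuration $P\cap\NN$.

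\begin{theo}[Khinchin's flatness theorem, see \cite{KL}]\label{t:flat}
There is a constant $c_d$ such that any convex body in $\R^d$ disjoint from $\Z^d$ has width at most $c_d$ with respect to some nonzero integer linear form.
\end{theo}

\section{Moves}\label{s:moves}

Let $T$ be an admissible triangulation and $Q$ a nonempty set of maximal simplices of $T$. A facet of a member of $Q$ is \emph{exposed} if it belongs to no other member of $Q$.

\begin{definition}\label{d:move}
Let $v$ be a point. The pair $(Q,v)$ is a \emph{move} if the following hold.
\begin{itemize}
\item[(M1)] For each exposed facet $F$ of each $\tau\in Q$, the point $v$ lies strictly on the same side of the hyperplane through $F$ as $\tau$.
\item[(M2)] Some function $f$ on the union of $Q$, continuous and affine on each member, bends positively across every wall between two members of $Q$.
\end{itemize}
The \emph{result} of the move is obtained from $T$ by replacing $Q$ with the simplices $v*F$, where $F$ is exposed. The move is \emph{generic} if $v$ lies on no hyperplane spanned by a facet of a member of $Q$.
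\end{definition}

The union of $Q$ need not be convex. Both conditions refer only to $Q$ and $v$.

\begin{lemma}\label{l:flips}
The result of a move is an admissible triangulation of the same polytope. If the move is generic, its result is reached from $T$ by flips which involve only $v$ and vertices of $T$.
\end{lemma}

\begin{proof}
Suppose first that the move is generic. For $\tau\in Q$ let $\lambda^\tau_a$, $a\in\tau$, be the barycentric coordinates. None of them vanishes at $v$. Put
\[
\tau^-=\{a\in\tau\mid\lambda^\tau_a(v)<0\}.
\]
By (M1), the facet $\tau\setminus a$ is not exposed if $a\in\tau^-$. If $\tau\setminus a$ is shared with $\tau'\in Q$, then by (M2) the function $f_{\tau'}-f_\tau$ is a negative multiple of $\lambda_a^\tau$.

List $Q=\{\tau_1,\dots,\tau_r\}$ so that $f_{\tau_j}(v)$ is non-increasing. By the preceding paragraph, $\tau_j\setminus a$ is shared with an earlier member exactly when $a\in\tau_j^-$. In particular $\tau_1^-=\emptyset$, so $v\in\Int\tau_1$.

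Let $T_j$ be obtained from $T$ by replacing $\tau_1,\dots,\tau_j$ with the simplices $v*F$, where $F$ is a facet of exactly one of them. Then $T_0=T$, and $T_r$ is the result of the move. To pass from $T_{j-1}$ to $T_j$ one replaces
\[
\{\tau_j\}\cup\{v*(\tau_j\setminus a)\mid a\in\tau_j^-\}
\qquad\text{by}\qquad
\{v*(\tau_j\setminus a)\mid a\in\tau_j\setminus\tau_j^-\}.
\]
This is the flip for the relation $v-\sum_a\lambda_a^{\tau_j}(v)\,a=0$. By induction each $T_j$ is an admissible triangulation.

In general, the points satisfying (M1) form an open convex set. Its generic points lie in the polytope, so the whole set lies in the interior. Join $v$ to a generic point of this set by a segment. No $v*F$ degenerates along the segment, so (D) applies.
\end{proof}

\begin{lemma}\label{l:stable}
Suppose moves $(Q_1,v_1),\dots,(Q_s,v_s)$ turn an admissible triangulation $T$ into a regular one. There is $\epsilon>0$ such that the same holds, with the same labelled simplices, after the $v_j$ and the vertices of $T$ are displaced independently by less than $\epsilon$.
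\end{lemma}

\begin{proof}
The polytope is simplicial, and all points involved other than its vertices are interior. Hence a small displacement preserves its facets. By (D), it preserves each triangulation in the sequence. For each function used in (M2), and for the function showing regularity at the end, keep the same values at the vertices. The remaining conditions are finitely many strict inequalities, continuous in the positions of the points.
\end{proof}

\section{Regularization by Moves}\label{s:regular}

The aim of this section is the following theorem.

\begin{theo}\label{t:regular}
Every admissible triangulation can be turned into a regular one by finitely many moves.
\end{theo}

We first show how to cut along a hyperplane using only those stellar subdivisions that are moves. We then separate the triangulation from the boundary by a collar, so that the cuts leave the boundary untouched.

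\subsection{Good subdivisions}
Let $\Sigma$ be a simplicial fan in $\R^m$ with convex, full-dimensional support. For a cone $\sigma\in\Sigma$, let $\Sigma/\sigma$ be the fan in $\R^m/\R\sigma$ formed by the images of the cones containing $\sigma$. We call $\sigma$ \emph{interior} if it is not contained in the boundary of the support. Equivalently, $\Sigma/\sigma$ is complete.

\begin{definition}
The stellar subdivision at a vector in the relative interior of $\sigma$ is \emph{good} if $\sigma$ is interior, $\dim\sigma\ge2$, and $\Sigma/\sigma$ is regular.
\end{definition}

\begin{lemma}\label{l:good}
If $\Sigma$ is the fan over an admissible triangulation, every good subdivision is a move.
\end{lemma}

\begin{proof}
Regard $\sigma$ as a simplex and the subdividing vector as a point $v$ in its relative interior. Let $Q$ consist of the maximal simplices containing $\sigma$. Since $\sigma$ is interior, the exposed facets are the $\tau\setminus a$ with $\tau\in Q$ and $a\in\sigma$. For these $\lambda_a^\tau(v)>0$, which is (M1). For (M2), pull back a function showing that $\Sigma/\sigma$ is regular. The result of $(Q,v)$ is the stellar subdivision at $v$.
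\end{proof}

\begin{lemma}\label{l:relative}
Let $\Sigma'$ be obtained from $\Sigma$ by stellar subdivisions. There is a piecewise linear function $\varphi$ on $\Sigma'$ which bends positively across each wall of $\Sigma'$ not contained in a wall of $\Sigma$.
\end{lemma}

\begin{proof}
For one subdivision, at $v$, let $\varphi(v)=-1$ and let $\varphi$ vanish on the other rays. For a sequence of subdivisions, add these functions with rapidly decreasing positive coefficients.
\end{proof}

\begin{proposition}\label{p:cut}
Let $\Sigma$ be a simplicial fan in $\R^m$ with convex, full-dimensional support.
\begin{itemize}
\item[(a)] If $\Sigma$ is complete, finitely many good subdivisions make it regular.
\item[(b)] Let $g$ be piecewise linear on $\Sigma$. Assume that every two-dimensional cone on which $g$ takes both signs is interior. After finitely many good subdivisions, we have $g\ge0$ or $g\le0$ on each cone.
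\end{itemize}
\end{proposition}

\begin{proof}
Both statements are clear for $m\le1$. Let $m\geq2$, and assume (a) in lower dimensions.

(b) Call a two-dimensional cone \emph{crossing} if $g$ takes both signs on it. As $\Sigma$ is simplicial, it suffices to eliminate the crossing cones. Let $e=\cone(p,q)$ be one, with $g(p)>0>g(q)$. The fan $\Sigma/e$ is complete of dimension $m-2$, so good subdivisions make it regular. We lift these one at a time.

Suppose the next one is at $\bar u$, in the relative interior of $\bar\rho\in\Sigma/e$. Write the corresponding cone of $\Sigma$ as $e+\rho$, where $\rho$ is spanned by its rays other than $p,q$. Let $u'$ be the lift of $\bar u$ to the relative interior of $\rho$. Since $g(p)>0>g(q)$, there are $s,t>0$ such that
\[
u=u'+sp+tq\qquad\text{satisfies}\qquad g(u)=0 .
\]
The vector $u$ is in the relative interior of $e+\rho$, and
\[
\Sigma/(e+\rho)=(\Sigma/e)/\bar\rho
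\]
is complete and regular. So the subdivision at $u$ is good. It keeps $e$ as a cone, and subdivides $\Sigma/e$ at $\bar u$. Every new two-dimensional cone has $u$ as a ray, and therefore is not crossing.

After these lifts $\Sigma/e$ is regular. The subdivision of $e$ along its ray $\{g=0\}$ is now good. It removes $e$ and creates no crossing cone. The remaining crossing cones are still interior, so (b) follows by induction on their number.

(a) For each wall of $\Sigma$ choose a nonzero linear form $g_j$ vanishing on it. Apply (b) to each $g_j$ in turn, and call the outcome $\Sigma'$. The convex function $\psi=\sum_j|g_j|$ is linear on the cones of $\Sigma'$. It bends positively across every wall of $\Sigma'$ contained in a wall of $\Sigma$. With $\varphi$ as in Lemma \ref{l:relative}, the function $\psi+\eta\varphi$ bends positively across all walls for small $\eta>0$.
\end{proof}

\subsection{Proof of Theorem \ref{t:regular}}
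We use induction on $d=\dim P$. Every triangulation of a segment is regular, so let $d\ge2$.

\subsubsection*{Step 1: making a vertex figure regular}
Let $a$ be a vertex of $P$. Choose a compact hyperplane section $\bar P$ of the cone $a+\R_{\ge0}(P-a)$ which meets all its rays away from $a$. The cones at $a$ of the simplices containing $a$ cut out an admissible triangulation $\bar T$ of the $(d-1)$-polytope $\bar P$. By induction, moves make $\bar T$ regular. Again we lift them one at a time.

Given a move $(\bar Q,\bar v)$ on $\bar T$, let $Q$ be the corresponding set of simplices containing $a$. Put $v=a+\eta(\bar v-a)$ with $\eta>0$ small.

An exposed facet of $Q$ either contains $a$ or is opposite to $a$. Those containing $a$ correspond to the exposed facets of $\bar Q$, and for them (M1) follows from (M1) for $(\bar Q,\bar v)$. For the others, (M1) holds because $v$ is close to $a$. Every wall between members of $Q$ contains $a$. So if $\bar f$ verifies (M2) for $\bar Q$, then
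\[
f\big(a+t(\bar x-a)\big)=t\bar f(\bar x)
\]
verifies it for $Q$. Thus $(Q,v)$ is a move, and its effect on $\bar T$ is the move $(\bar Q,\bar v)$. We may therefore assume that $\bar T$ is regular.

\subsubsection*{Step 2: creating a collar}
Now let $Q$ consist of all maximal simplices containing $a$, and choose $a'\in\Int P$ close to $a$. The exposed facets are those opposite to $a$ and the facets of $P$ containing $a$. Hence (M1) holds for $(Q,a')$. Condition (M2) follows from the regularity of $\bar T$, as in Step 1.

Let $P'$ and $T'$ be obtained from $P$ and $T$ by replacing $a$ with $a'$. For $a'$ close to $a$, the polytope $P'\subset P$ has the same combinatorial type as $P$, and $T'$ is an admissible triangulation of it by (D). The result of $(Q,a')$ is
\[
T'\ \cup\ \{a*F\mid F\text{ a facet of $P'$ containing }a'\}.
\]
We call the simplices $a*F$ \emph{collar simplices}.

A move on $T'$ is also a move on the whole triangulation. So we can repeat Steps 1 and 2 inside $P'$, and treat the vertices $a_1,\dots,a_r$ of $P$ in turn. We obtain polytopes
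\[
P=P_0\supset P_1\supset\dots\supset P_r,\qquad P_r\subset\Int P,
\]
and an admissible triangulation $T_1$ of $P$. It consists of an admissible triangulation of $P_r$ together with all the collar simplices. Let $S$ be the subdivision of $P$ whose maximal cells are $P_r$ and the collar simplices.

\subsubsection*{Step 3: the subdivision $S$ is regular}
Put $h=0$ on $P_r$. Suppose $h$ has been defined on $P_i$ and bends positively across all walls between cells of $S$ in $P_i$. Extend it to $P_{i-1}$, affinely on each collar simplex $a_i*F$, by setting $h(a_i)=t$.

Let $\ell_F$ be the affine function which is $0$ on $F$ and $1$ at $a_i$. It is negative on $P_i\setminus F$. On $a_i*F$, the function $h$ is the sum of $t\ell_F$ and an affine function independent of $t$. Hence $h$ bends positively across $F$ for large $t$.

Any other new wall separates simplices $a_i*F$ and $a_i*F'$. At the vertex $b$ of $F'$ not in $F$ we have
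\[
\ell_{F'}(b)-\ell_F(b)=-\ell_F(b)>0 .
\]
So $h$ bends positively across this wall too, for large $t$. By descending induction we obtain $h$ on $P$, bending positively across every wall of $S$.

\subsubsection*{Step 4: cutting}
For each wall of $T_1$ between two simplices in $P_r$, choose an affine equation $\ell_j$ of its hyperplane. Let $g_j$ be the function, affine on the simplices of $T_1$, which equals $\ell_j$ on $P_r$ and vanishes at $a_1,\dots,a_r$. It is affine on each cell of $S$ and vanishes on $\partial P$.

Extend each $g_j$ homogeneously to the fan over $T_1$. Since it vanishes on the boundary, it satisfies the hypothesis of Proposition \ref{p:cut}(b), on this fan and on every simplicial refinement. Apply that proposition to each $g_j$ in turn. By Lemma \ref{l:good} this is a sequence of moves. It ends in a triangulation $T_2$ on whose simplices
\[
\psi=\sum_j|g_j|
\]
is affine. The function $\psi$ is convex on each cell of $S$.

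Let $\varphi$ be given by Lemma \ref{l:relative} for the refinement $T_2$ of $T_1$. There are three kinds of walls in $T_2$.
\begin{enumerate}
\item The wall lies in a wall of $S$. Then $h$ bends positively.
\item The wall lies in a wall of $T_1$ but not in one of $S$. Then $h$ does not bend. The wall meets $\Int P_r$ and lies in some $\{\ell_j=0\}$, so $\psi$ bends positively.
\item The wall lies in no wall of $T_1$. Then $h$ does not bend, $\psi$ is convex across it, and $\varphi$ bends positively.
\end{enumerate}
So $h+\eta\psi+\eta'\varphi$ bends positively across every wall for $0<\eta'\ll\eta\ll1$. Hence $T_2$ is regular. \qed

\section{Lattice Points and Derived Equivalence}\label{s:proof}

\subsection{Proof of Theorem \ref{t:main}}
For real $\beta\in\ucal$ define vectors $\alpha_i(\beta)\in\R^n$ as follows. Let $\alpha_{k+1},\dots,\alpha_N$ be the standard basis, and determine $\alpha_1,\dots,\alpha_k$ by
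\[
\sum_i\beta_i\otimes\alpha_i=0 .
\]
This is possible because $\beta_1,\dots,\beta_k$ are linearly independent. The $\alpha_i(\beta)$ are continuous in $\beta$ and invariant under $GL_k(\R)$. Since $\sum\beta_i=0$, they lie in the fixed Euclidean affine space $E=\{x_1+\dots+x_n=1\}$. For integer $\beta$ they are the points of the introduction, written in a basis of $\NN_\R$. In these coordinates the lattice $\NN$ depends on $\beta$.

By compactness, it suffices to find for each $\beta^0\in\ucal$ a neighbourhood and a constant for which the theorem holds.

The configuration $\alpha(\beta^0)$ has finitely many triangulations, all admissible. For each of them, Theorem \ref{t:regular} gives a sequence of moves ending in a regular triangulation. Choose $\epsilon>0$ as in Lemma \ref{l:stable}, valid for all these sequences. Choose $b$ so that, in each move $(Q,v)$ that occurs, the members of $Q$ have at most $b$ facets altogether.

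Take a neighbourhood $U$ of $\beta^0$ on which the oriented matroid of $\alpha(\beta)$ is constant, $|\alpha_i(\beta)-\alpha_i(\beta^0)|<\epsilon$ for all $i$, and the diameter of $P$ is at most some $D$. Put
\[
\rho=2^{-b-1}\epsilon,\qquad C=\frac{c_dD}{2\rho}.
\]
Let $\beta\in GL_k(\R)\cdot U$ be an integer matrix with $w(\beta)>C$.

We claim that every closed ball of radius $\rho$ in $E$ meets $\NN$. The translation lattice of $\NN\cap E$ has dual $\MM/\Z\one$. For $m\in\MM\setminus\Z\one$, let $|m|$ be the norm of the gradient of $m$ on $E$. As $\langle m,\alpha_i\rangle=m_i$, we have
\[
w(\beta)\le\max_i m_i-\min_i m_i\le D\,|m| .
\]
The width of the ball with respect to $m$ is therefore
\[
2\rho\,|m|\ge\frac{2\rho\, w(\beta)}{D}>c_d .
\]
The claim follows from Theorem \ref{t:flat}.

Let $T$ be a phase of $\beta$. As a labelled complex it is also a triangulation of $\alpha(\beta^0)$. Let $(Q_1,v_1),\dots,(Q_s,v_s)$ be the moves chosen for it. We replace the $v_j$ by lattice points $v_j'$, in order.

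Once $v'_1,\dots,v'_{j-1}$ are chosen, the displaced simplices of $Q_j$ are determined. Their facets span at most $b$ hyperplanes. An open ball contains an open ball of half its radius which misses any given hyperplane. So the open $\epsilon$-ball about $v_j$ contains a closed ball of radius $\rho$ missing all these hyperplanes. By the claim, we may choose $v_j'\in\NN$ in that ball.

By Lemma \ref{l:stable}, the pairs $(Q_j,v_j')$ are moves which turn $T$ into a regular triangulation $T^{\mathrm{reg}}$ of $P$. They are generic by construction. By Lemma \ref{l:flips}, $T$ and $T^{\mathrm{reg}}$ are joined by flips through lattice triangulations. Theorem \ref{t:known}(1) gives
\[
D^b\mathrm{Coh}(X_T)\simeq D^b\mathrm{Coh}(X_{T^{\mathrm{reg}}}).
\]
By Theorem \ref{t:known}(2), the right-hand side is independent of $T$. \qed

\subsection{Proof of Corollary \ref{c:density}}
Use the first $N-1$ columns as coordinates on the matrices whose columns sum to zero. Since $N>k$, no $k\times k$ minor vanishes identically on this space.

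For $\eta>0$, let $K_\eta\subset[-1,1]^{k(N-1)}$ be the set on which all $k\times k$ minors have absolute value at least $\eta$. It is a compact semialgebraic subset of $\ucal$. As $L\to\infty$, the probability that $\beta\in L\cdot K_\eta$ tends to the proportion of the cube occupied by $K_\eta$. That proportion tends to $1$ as $\eta\to0$.

Fix $\eta$. If $\beta\in L\cdot K_\eta$ and $w(\beta)\le C(K_\eta)$, then $\beta m=0$ for one of finitely many nonzero $m\in\Z^N$ with $m_N=0$. Each such $m$ is annihilated by $O(L^{k(N-2)})$ of the $(2L+1)^{k(N-1)}$ matrices. Theorem \ref{t:main} applies to all other integer $\beta\in L\cdot K_\eta$. Let $L\to\infty$ and then $\eta\to0$. \qed

\end{document}
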